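\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\EE{\mathbb{E}}
\newcommand\G{\mathcal{G}}
\newcommand\M{\mathcal{M}}
\newcommand\eps{\varepsilon}

\title[The bilinear Bochner-Riesz problem below $L^2$]{The bilinear Bochner-Riesz problem below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25, 35Q41.}
\keywords{Bilinear Bochner-Riesz means; bilinear square function; Schr\"odinger maximal function}

\begin{document}

\begin{abstract}
We study the order $\delta$ needed for the multiplier $(1-|\xi|^2-|\eta|^2)_+^\delta$ to map $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^p(\R^n)$ when an input exponent is below $2$. We show that the problem has an arithmetic obstruction, related to Bourgain's counterexample in Carleson's problem for the Schr\"odinger equation. For $n\ge3$ and $1\le p_1,p_2\le 2$, outside two thin sectors, we find that the critical order is
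$\max\{(n-1)(1/p-1),\,n(1/p-1)-1/2\}$
up to an error of at most $1/(n+1)$. For the associated square function we determine the critical order exactly, for all $1<p_1,p_2\le2$ and all $n$. We also determine the critical order of the means in an open part of the range $p_1<2<p_2$ when $n\ge5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the product of two Fourier series on the $n$-torus is summed over balls of $\ZZ^{2n}$ by Riesz means of order $\delta$, convergence in norm is governed by the operator
\begin{equation}\label{S}
S^\delta(f,g)(x)=\iint_{\R^{2n}}(1-|\xi|^2-|\eta|^2)_+^\delta\,\widehat f(\xi)\widehat g(\eta)\,e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\,d\eta .
\end{equation}
Bernicot, Grafakos, Song and Yan \cite{BGSY} asked for which $\delta$ it maps $L^{p_1}\times L^{p_2}$ to $L^p$, where $1/p=1/p_1+1/p_2$. We write $\delta_n(p_1,p_2)$ for the infimum of the $\delta>0$ with this property, and we set
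$$
\alpha_i=\frac1{p_i}-\frac12,\qquad \sigma=\alpha_1+\alpha_2=\frac1p-1 .
$$

The decay of the kernel of $S^\delta$ forces
\begin{equation}\label{kernel}
\delta>n\sigma-\tfrac12 ;
\end{equation}
see \cite[Proposition 4.2]{BGSY}. For linear means of positive order, the Bochner-Riesz conjecture says that the analogous condition, together with its dual, is the only obstruction. One would like to know when \eqref{kernel} is sufficient, and what takes its place when it is not. Let us recall the results closest to these questions, for $n\ge2$.

\begin{itemize}
\item {\it The point $(2,2,1)$} (Bernicot, Grafakos, Song and Yan \cite{BGSY}). Every $\delta>0$ suffices. The same paper gives sufficient conditions for all exponents.

\item {\it Exponents $p_1,p_2\ge2$} (Jeong, Lee and Vargas \cite{JLV}). Bounds for $S^\delta$ follow from bounds for Stein's square function. In the plane every $\delta>0$ suffices when $2\le p_1,p_2\le4$.

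\item {\it Exponents $p_1,p_2\le2$} (Liu and Wang \cite{LW}). The condition $\delta>n\sigma-\min\{\alpha_1,\alpha_2\}$ is sufficient. It meets \eqref{kernel} only at $p_1=p_2=1$, where Choudhary and Shrivastava \cite{CS} recently proved the weak type endpoint.

\item {\it The bilinear square function} (Choudhary, Jotsaroop, Shrivastava and Shuin \cite{CJSS}). For the operator $\G^\delta$ in \eqref{G}, condition \eqref{kernel} is necessary, and $\delta>(n-\frac12)\sigma$ is sufficient when $1<p_1=p_2<2$.
\end{itemize}

For $p_1=p_2<2$ these results leave a gap of $(1-\sigma)/2$, whatever the dimension. We close it up to $O(1/n)$. When $\sigma$ is small, most of it is accounted for by an obstruction of arithmetic nature.

The operator $S^\delta$ is an oscillatory average in time of the product of two solutions of the Schr\"odinger equation. Bourgain \cite{Bo} constructed solutions which, for a fixed proportion of the points $x$, have a tall peak at some time $t(x)$. Oscillation in time cannot cancel an isolated peak. We use a version of his example whose initial datum is concentrated on a set of very small measure, which makes it efficient in $L^q$ for $q<2$. In the positive direction, we write the product of two solutions as the evolution of a twisted convolution of the data. This moves the linear square function estimate from the inputs, where it is used in \cite{JLV}, to the dual function.

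Our results are as follows. The first three concern $n\ge3$ and $1\le p_1,p_2\le2$.

\begin{itemize}
\item If $S^\delta$ is bounded, then $\delta\ge\dfrac{n^2\sigma-1}{n+1}$. (Theorem \ref{thm:arith}.)

\item If $\min\{\alpha_1,\alpha_2\}\ge\frac2{n+2}\max\{\alpha_1,\alpha_2\}$, then
$$
\Big|\delta_n(p_1,p_2)-\max\big\{(n-1)\sigma,\ n\sigma-\tfrac12\big\}\Big|\le\frac1{n+1}.
$$
The hypothesis holds on the diagonal, and for any fixed $p_1,p_2<2$ once $n$ is large. (Theorem \ref{thm:main}.)

\item Condition \eqref{kernel} is sufficient if $\frac1p\ge\frac32+\kappa_n$, where $\kappa_n=\frac3{4n}+O(n^{-2})$. It is not sufficient if $\frac1p<\frac32-\frac1{2n}$. (Theorem \ref{thm:main}.)

\item If $p_1\le2\le p_2$ and $\frac1p\le\frac{n-2}n(\frac32-\frac1{p_1})$, then $\delta_n(p_1,p_2)=n-\frac32-\frac{n-1}{p_1}-\frac n{p_2}$. (Theorem \ref{thm:mixed}.)

\item For all $n\ge1$ and $1<p_1,p_2\le2$, the critical order of $\G^\delta$ is
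$$
\max\Big\{\frac{n^2\sigma-1}{n+1},\ \Big(n-\frac12\Big)\sigma-\frac14,\ n\sigma-\frac12\Big\}.
$$
(Theorem \ref{thm:square}.)
\end{itemize}

The last result rests on the fractal $L^2$ estimate of Du and Zhang \cite{DZ}. It shows that, for $n\ge4$ and small $\sigma$, the arithmetic exponent is exactly right for the square function. For $S^\delta$ itself we do not remove the error in the second statement.

\section{Notation and preliminary results}

\subsection{Notation}
Implicit constants in $A\lesssim B$ may depend on $n$, $\delta$ and the exponents. The letter $R$ denotes a large parameter, and $A\lessapprox B$ means that $A\le C_\eps R^\eps B$ for every $\eps>0$. The Fourier transform is $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. We write $\M$ for the Hardy-Littlewood maximal operator and $\M_qf=(\M|f|^q)^{1/q}$. Bilinear operators are initially defined on Schwartz functions.

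Put $\lambda=|\xi|^2+|\eta|^2$, and let $T[\phi]$ be the bilinear multiplier operator with symbol $\phi(\lambda)$. We set $S^\delta_\tau=T[(1-\lambda/\tau)_+^\delta]$. By dilation, its norm from $L^{p_1}\times L^{p_2}$ to $L^p$ does not depend on $\tau>0$. The Schr\"odinger group is
\begin{equation}\label{U}
U_tf(x)=\int e^{2\pi ix\cdot\xi-\pi it|\xi|^2}\widehat f(\xi)\,d\xi=(it)^{-n/2}\int e^{\pi i|x-y|^2/t}f(y)\,dy ,
\end{equation}
so that $U_tf\,U_tg=T[e^{-\pi it\lambda}](f,g)$.

Fix a smooth function $\varrho$ equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge4$. Let $P$ be the multiplier operator with symbol $\varrho$, and let $V_t=U_tP$. By Bernstein's inequality, a bound involving $V_tf$ in terms of $\|f\|_q$ remains true when $q\ge1$ is lowered.

Let $I_1=[-2,2]$ and $I_R=\{R<|t|\le2R\}$ for $R=2,4,8,\dots$. We shall use the operators
$$
T_R(f,g)=\frac1R\int_{I_R}a_R(t)\,V_tf\,V_tg\,dt,\qquad N_R(f,g)=\Big(\int_{I_R}|V_tf\,V_tg|^2dt\Big)^{1/2},
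$$
where $|a_R|\lesssim1$. For $R=1$ the kernels of the $V_t$ are uniformly Schwartz and all the estimates below are immediate. We therefore assume $R\ge2$ when proving them.

\subsection{Bochner-Riesz means and the Schr\"odinger group}
The next two lemmas allow us to pass in both directions between the means and the products $U_tf\,U_tg$.

\begin{lemma}\label{lem:to}
\begin{itemize}
\item[(i)] If $\delta>0$, then $S^\delta=\sum_RR^{-\delta}T_R$ for suitable $a_R$, the sum being over dyadic $R\ge1$.
\item[(ii)] If $\delta>-1/2$, then for every $x$
$$
\int_1^4|S^\delta_\tau(f,g)(x)|^2d\tau\lesssim\int_\R(1+|t|)^{-2\delta-2}|V_tf(x)V_tg(x)|^2dt .
$$
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Let $\mu(s)=s_+^\delta\chi(s)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,4]$. Then $\mu(s)=\int k(t)e^{\pi its}dt$ with $|k(t)|\lesssim(1+|t|)^{-\delta-1}$. For $1\le\tau\le4$,
$$
\tau^\delta S^\delta_\tau(f,g)=T[\mu(\tau-\lambda)](Pf,Pg)=\int_\R k(t)e^{\pi it\tau}V_tf\,V_tg\,dt .
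$$
For $\delta>0$ this is Fubini's theorem, and $\tau=1$ gives (i). For $\delta>-1/2$ the second equality holds in $L^2(d\tau)$, because at each $x$ the middle term is the convolution of $\mu\in L^2$ with a finite measure. Plancherel's theorem gives (ii). \hfill$\Box$

\medskip

Let $\Sigma=\{\xi:\ 5/8\le|\xi|^2\le7/8\}$.

\begin{lemma}\label{lem:from}
Let $\delta>-1/2$ and $j\in\{0,1\}$. Suppose that $\widehat f$ is supported in $\Sigma$, and put $Y_\tau=T[\lambda^j(\tau-\lambda)_+^\delta](f,f)$. Then for all $x$ and $R\ge1$,
\begin{align}
\sup_{|t|\le2R}|U_tf(x)|^2&\lesssim R^{\delta+1}\int_1^2|Y_\tau(x)|\,d\tau,\label{from1}\\
\Big(\int_{|t|\le2R}|U_tf(x)|^4dt\Big)^{1/2}&\lesssim R^{\delta+1}\Big(\int_1^2|Y_\tau(x)|^2d\tau\Big)^{1/2}.\label{from2}
\end{align}
\end{lemma}

\noindent{\bf Proof.} For $\phi\in C_c^\infty(1,2)$ let $D\phi$ be the Weyl derivative of order $\delta+1$, whose Fourier transform is $(-2\pi is)^{\delta+1}\widehat\phi(s)$. It is supported in $(-\infty,2]$, and the Riemann-Liouville formula reads
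$$
\phi(\lambda)=\frac1{\Gamma(\delta+1)}\int(\tau-\lambda)_+^\delta D\phi(\tau)\,d\tau .
$$
On the support of $\widehat f\otimes\widehat f$ we have $5/4\le\lambda\le7/4$. In particular $Y_\tau=0$ for $\tau<1$, and so
\begin{equation}\label{RL}
T[\lambda^j\phi](f,f)=\frac1{\Gamma(\delta+1)}\int_1^2Y_\tau\,D\phi(\tau)\,d\tau .
\end{equation}

Let $\chi\in C_c^\infty(1,2)$ equal $1$ on $[5/4,7/4]$, let $\nu$ be a finite measure on $[-2R,2R]$, and take $\phi(\lambda)=\lambda^{-j}\chi(\lambda)\int e^{-\pi it\lambda}d\nu(t)$. The left side of \eqref{RL} is then $\int(U_tf)^2d\nu(t)$, and
$$
|s|^{\delta+1}|\widehat\phi(s)|\lesssim R^{\delta+1}\int(1+|s+t/2|)^{-2}d|\nu|(t).
$$
If $\nu$ is a point mass, we get $\|D\phi\|_\infty\lesssim R^{\delta+1}$, which proves \eqref{from1}. If $d\nu=a(t)\,dt$, we get $\|D\phi\|_2\lesssim R^{\delta+1}\|a\|_2$, which proves \eqref{from2} by duality. \hfill$\Box$

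\subsection{Localization}
For $|t|\le2R$ the kernel of $V_t$ is bounded, and it is $O(|x|^{-N})$ for $|x|\ge20R$ and every $N$. Let $Q$ be a cube of side $R$, let $Q^*$ be the concentric cube of side $50R$, and let $w_R(x)=R^{-n}(1+|x|/R)^{-n-1}$. For $x\in Q$ and $|t|\le2R$ it follows that
\begin{equation}\label{tails}
|V_t(f\chi_{Q^*})(x)|\lesssim R^n\,w_R*|f|(x),\qquad |V_t(f\chi_{\R^n\setminus Q^*})(x)|\lesssim R^{-N}w_R*|f|(x).
\end{equation}
The following is a form of \cite[Lemma 2.4]{BGSY}.

\begin{lemma}\label{lem:loc}
Let $1\le q_i\le p_i\le\infty$ and $s\ge p$. If $\|T_R(f,g)\|_{L^s(Q)}\le A\|f\|_{q_1}\|g\|_{q_2}$ for all cubes $Q$ of side $R$, then
$$
\|T_R\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim A\,R^{n(\frac1{q_1}+\frac1{q_2}-\frac1s)}+1 .
$$
\end{lemma}

\noindent{\bf Proof.} Tile $\R^n$ by cubes $Q$. By \eqref{tails}, on $Q$ we may replace $f,g$ by $f\chi_{Q^*},g\chi_{Q^*}$ with an error $O\big((w_R*|f|)(w_R*|g|)\big)$. The $L^p$ norm of this error is $O(\|f\|_{p_1}\|g\|_{p_2})$. By H\"older's inequality,
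$$
\|T_R(f\chi_{Q^*},g\chi_{Q^*})\|_{L^p(Q)}\lesssim A\,R^{n(\frac1{q_1}+\frac1{q_2}-\frac1s)}\|f\|_{L^{p_1}(Q^*)}\|g\|_{L^{p_2}(Q^*)} .
$$
The cubes $Q^*$ have bounded overlap, so H\"older's inequality for sums finishes the proof. \hfill$\Box$

\section{An arithmetic obstruction}\label{sec:arith}

In this section $n\ge3$ and $d=n-1$. We write $x=(x_1,x')\in\R\times\R^d$.

\subsection{Solutions with sparse data and tall peaks}
Bourgain's example \cite{Bo} is the product of a travelling wave packet in one variable and a periodic solution in the others; see also \cite{BBCRV,LR}. We keep the wave packet and replace the periodic datum by a short lattice of unit bumps. This is essentially a pseudoconformal image of such an example. Besides the peaks, we shall need the $L^q$ norms of the datum and a matching $L^4$ bound for the solution.

Let $M$ be a large integer and put
$$
R=M^{2(n+1)},\qquad L=\frac R{100nM},\qquad H=R^{1/2}M^{d}=R^{\frac n{n+1}},\qquad v=\frac{\sqrt3}2 .
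$$
Choose $\varphi\in\mathscr S(\R)$ with $\widehat\varphi\ge0$ supported in $[-\frac1{20},\frac1{20}]$ and $\int\widehat\varphi=1$. Choose $\psi\in\mathscr S(\R^d)$ with $\widehat\psi$ supported in $|\xi'|\le\frac1{10}$ and equal to $1$ for $|\xi'|\le\frac1{20}$. Define $f=f_1\otimes f_2$, where
$$
f_1(x_1)=e^{2\pi ivx_1}\varphi(R^{-1/2}x_1),\qquad f_2(x')=\sum_{k\in\{1,\dots,M\}^d}\psi(x'-Lk).
$$
Then $\widehat f$ is supported in $\Sigma$. Let
$$
\Omega=\big\{x:\ \tfrac54R\le x_1/v\le\tfrac74R,\ \ |x'|\le R/100\big\}.
$$

\begin{proposition}\label{prop:example}
The function $f$ has the following properties.
\begin{itemize}
\item[(i)] $\|f\|_q\lesssim H^{1/q}$ for $1\le q\le\infty$.
\item[(ii)] There is a set $X\subset\Omega$ with $|X|\gtrsim R^n$ on which $\sup_{R\le t\le2R}|U_tf|^2\gtrsim R^{-n}H^2$.
\item[(iii)] $\int_\Omega\int_R^{2R}|U_tf|^4dt\,dx\lessapprox R^n(R^{-n}H^2)^2$.
\item[(iv)] $|U_tf(x)|\lesssim R^{-N}$ for every $N$, if $x\in\Omega$ and $t\notin[R,2R]$.
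\end{itemize}
\end{proposition}

\noindent{\bf Proof.} Part (i) is clear. For the first factor we have
$$
|U_tf_1(x_1)|=\Big|\int e^{2\pi is(x_1-vt)/R^{1/2}-\pi its^2/R}\,\widehat\varphi(s)\,ds\Big| .
$$
Hence $|U_tf_1|\le1$, and
\begin{equation}\label{packet}
|U_tf_1(x_1)|\ge\tfrac12\qquad\text{if }|x_1-vt|\le R^{1/2},\ |t|\le2R .
\end{equation}
If $x\in\Omega$ and $t\notin[R,2R]$, then $|x_1-vt|\gtrsim R+|t|$, and integration by parts gives $|U_tf_1(x_1)|\lesssim R^{-N}$. Since $|U_tf_2|\lesssim M^d$, this proves (iv).

For the second factor, \eqref{U} gives, uniformly in $z$ and $t\ge1$,
\begin{equation}\label{far}
U_t\psi(z)=(it)^{-d/2}e^{\pi i|z|^2/t}\big(\widehat\psi(z/t)+O(1/t)\big).
\end{equation}
If $x\in\Omega$ and $R\le t\le2R$, then $|x'-Lk|/t\le1/50$ for each $k$. Therefore
\begin{equation}\label{theta}
|U_tf_2(x')|=t^{-d/2}\Big|\Theta\Big(\frac{Lx'}t,\frac{L^2}{2t}\Big)+O\Big(\frac{M^d}R\Big)\Big|,\qquad \Theta(\theta,s)=\sum_ke^{2\pi i(s|k|^2-k\cdot\theta)} .
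\end{equation}

\smallskip
\noindent{\it Proof of} (ii). Write $\|\cdot\|$ for the distance to $\ZZ$, and let $\epsilon_0=(10nM)^{-1}$. For a positive integer $a$ put $t_a=L^2/(2a)$. Fix $x_1$ with $\frac54R\le x_1/v\le\frac74R$, and let
$$
A=\{a:\ |x_1-vt_a|\le R^{1/2}\}.
$$
This set consists of consecutive integers of size $a\approx L^2/R\approx M^{2n}$, and $\#A\approx L^2R^{-3/2}\approx M^d$. For $\omega\in\TT^d$ define
$$
Z(\omega)=\#\{a\in A:\ \|a\omega_i\|\le\epsilon_0\ \text{ for }i=1,\dots,d\}.
$$
If $x\in\Omega$ and $a$ is counted by $Z(2x'/L)$, then every term of $\Theta(2ax'/L,a)$ has argument at most $\pi/5$ in absolute value. By \eqref{packet} and \eqref{theta},
$$
|U_{t_a}f(x)|^2\gtrsim R^{-d}M^{2d}=R^{-n}H^2 .
$$
As $x'$ runs over the ball $|x'|\le R/100$, the point $2x'/L$ runs over many periods. So it suffices to show that $|\{Z\ge1\}|\gtrsim1$, uniformly in $x_1$.

We have $\int Z=(2\epsilon_0)^d\#A\approx1$. For distinct $a,b\in A$ we claim that
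\begin{equation}\label{pair}
|\{\omega\in\TT:\ \|a\omega\|\le\epsilon_0,\ \|b\omega\|\le\epsilon_0\}|\le2\epsilon_0\Big(2\epsilon_0+\frac{\gcd(a,b)}a\Big).
\end{equation}
Dividing $a$ and $b$ by their greatest common divisor does not change the measure, so suppose that they are coprime. Write $\omega=(j+u)/a$ with $j$ modulo $a$ and $|u|\le\epsilon_0$. For fixed $u$, the points $b\omega$ are equally spaced on $\TT$, so at most $2\epsilon_0a+1$ of them satisfy $\|b\omega\|\le\epsilon_0$. Integration in $u$ gives \eqref{pair}.

Since $\gcd(a,b)\le|a-b|\lesssim M^d$, the right side of \eqref{pair} is $O(\epsilon_0^2)$. Thus $\int Z^2\lesssim1+(\#A)^2\epsilon_0^{2d}\lesssim1$. The Cauchy-Schwarz inequality gives $|\{Z\ge1\}|\gtrsim1$.

\smallskip
\noindent{\it Proof of} (iii). The integral of $|\Theta|^4$ over $\TT^{d+1}$ counts the solutions of
$$
k_1+k_2=k_3+k_4,\qquad |k_1|^2+|k_2|^2=|k_3|^2+|k_4|^2 .
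$$
With $u=k_3-k_1$ and $w=k_4-k_1$, the second equation becomes $u\cdot w=0$. Let $\nu_d$ be the number of pairs of integer vectors in $[-M,M]^d$ with $u\cdot w=0$. We separate the pairs according to whether $u_1w_1$ vanishes, and use the divisor bound when it does not. This gives $\nu_d\lessapprox M^{2d-2}+M\nu_{d-1}$. Since $\nu_1\lesssim M$, we get $\nu_d\lessapprox M^{2d-2}$ for $d\ge2$. Hence $\|\Theta\|_4^4\lessapprox M^{3d-2}$.

In \eqref{theta} the variables $Lx'/t$ and $L^2/(2t)$ run over many periods, with Jacobian essentially constant. Also $\int|U_tf_1|^4dx_1\le\|f_1\|_2^2\lesssim R^{1/2}$. It follows that
$$
\int_\Omega\int_R^{2R}|U_tf|^4dt\,dx\lessapprox R^{1/2}\cdot R^{-2d}\cdot R^{d+1}M^{3d-2}=R^{1-d}M^{4d},
$$
because $R^{1/2}=M^{d+2}$. The last quantity equals $R^{-n}H^4$. \hfill$\Box$

\subsection{Peaks imply a necessary condition}

\begin{theorem}\label{thm:arith}
Let $n\ge3$, $1\le p_1,p_2\le\infty$, $p\le1$ and $\delta>0$. If $S^\delta$ is bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^p(\R^n)$, then
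$$
\delta\ge\frac{n^2\sigma-1}{n+1}.
$$
\end{theorem}

\noindent{\bf Proof.} Take $f$ as above. Put $Y_\tau=\tau^\delta S^\delta_\tau(f,f)$ and $B=R^{-\delta-1-n}H^2$. All integrals in this proof are over $(x,\tau)\in\Omega\times[1,2]$. By \eqref{from1} and Proposition \ref{prop:example}(ii),
$$
\iint|Y|\gtrsim B\,R^n .
$$
By Lemma \ref{lem:to}(ii) and Proposition \ref{prop:example}(iii), (iv),
$$
\iint|Y|^2\lessapprox B^2R^n .
$$
H\"older's inequality gives $(\iint|Y|)^{2-p}\le(\iint|Y|^p)(\iint|Y|^2)^{1-p}$. Hence $B^pR^n\lessapprox\iint|Y|^p$.

On the other hand, the operators $S^\delta_\tau$ all have the same norm, so $\iint|Y|^p\lesssim\|f\|_{p_1}^p\|f\|_{p_2}^p\lesssim H$. Therefore $BR^{n/p}\lessapprox H^{1/p}$. Letting $M\to\infty$ we obtain
$$
\delta\ge n\sigma-1+\frac n{n+1}(1-\sigma),
$$
which is the assertion. \hfill$\Box$

\section{Bounds for bilinear Bochner-Riesz means}

\subsection{Linear square function estimates imply bilinear estimates}
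Let $n\ge2$. We call an exponent $s\in[\frac{2n}{n-1},\infty)$ {\it admissible} if, for every $\phi\in C_c^\infty(-1,1)$ and all large $R$,
\begin{equation}\label{stein}
\Big\|\Big(\int_{1/2}^2\big|\phi\big(R(|D|^2-\tau)\big)h\big|^2d\tau\Big)^{1/2}\Big\|_s\lessapprox R^{\frac n2-1-\frac ns}\|h\|_s .
\end{equation}
Here $m(|D|^2)$ is the operator with symbol $m(|\xi|^2)$. The conjecture on Stein's square function asserts that all these $s$ are admissible. Let $k\in\{0,1,2\}$ be the residue of $n$ modulo $3$, and put
\begin{equation}\label{kappa}
\kappa_n=\min\Big\{\frac1{n+2},\ \frac3{4n-k}\Big\}.
\end{equation}
By the work of Carbery \cite{Ca}, Lee, Rogers and Seeger \cite{LRS} and Lee \cite{Lee}, the exponent $s$ is admissible whenever $\frac12-\frac1s>\kappa_n$. This is stated in the form \eqref{stein} in \cite[Lemma 2.6]{JLV}. A larger range is obtained in \cite{GOW}.

The following consequence is known (cf.\ \cite{LRS}); we include the short argument.

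\begin{lemma}\label{lem:mixednorm}
If $s$ is admissible and $\widehat h$ is supported in $|\xi|\le16$, then
$$
\Big\|\Big(\int_{|t|\le R}|U_th|^2dt\Big)^{1/2}\Big\|_s\lessapprox R^{\frac n2-\frac ns}\|h\|_s .
$$
\end{lemma}

\noindent{\bf Proof.} Suppose first that $\widehat h$ is supported where $3/4\le|\xi|^2\le3/2$. Take $\phi\ge0$, not identically zero, and let $\rho$ be a large multiple of $R$. The function $\tau\mapsto\phi(\rho(|D|^2-\tau))h(x)$ is supported in $[1/2,2]$. Its Fourier transform at $t/2$ is $\rho^{-1}\widehat\phi(-t/2\rho)\,U_th(x)$. Plancherel's theorem and \eqref{stein} give the estimate in this case.

In general, split $h$ smoothly into $O(\log R)$ pieces with spectra in the dilates of this shell by factors $R^{-1/2}\le\mu\lesssim1$, and one piece with spectrum in $|\xi|\lesssim R^{-1/2}$. By scaling, the first pieces contribute $\mu^{-1}(\mu^2R)^{\frac n2-\frac ns}$. On the last piece the $U_t$ are uniformly bounded in $L^s$, so it contributes $R^{1/2}$. Both quantities are $O(R^{\frac n2-\frac ns})$, since $n-2n/s\ge1$. \hfill$\Box$

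\begin{proposition}\label{prop:half}
Let $s$ be admissible and let $1\le q_1,q_2\le2$ satisfy $\frac1{q_1}+\frac1{q_2}=2-\frac1s$. Then for every cube $Q$ of side $R$,
$$
\|T_R(f,g)\|_{L^1(Q)}\lessapprox R^{-1/2}\|f\|_{q_1}\|g\|_{q_2}.
$$
\end{proposition}

\noindent{\bf Proof.} With $m=(y+z)/2$ and $w=y-z$ we have
$$
|x-y|^2+|x-z|^2=2|x-m|^2+|w|^2/2 .
$$
So \eqref{U} yields $V_tf\,V_tg=(2it)^{-n/2}U_{t/2}G_t$, where
$$
G_t(m)=\int e^{\pi i|w|^2/2t}\,Pf(m+w/2)\,Pg(m-w/2)\,dw .
$$
For all $t$ we have $|G_t(m)|\le F(m):=2^n(|Pf|*|Pg|)(2m)$. By Young's inequality, $\|F\|_{s'}\lesssim\|f\|_{q_1}\|g\|_{q_2}$.

Let $|h_0|\le\chi_Q$. The spectrum of $T_R(f,g)$ lies in $|\xi|\le8$. When pairing it with $h_0$, we may therefore replace $h_0$ by a smooth frequency truncation $h$ with spectrum in $|\xi|\le16$ and $\|h\|_s\lesssim R^{n/s}$. The kernel of $U_{t/2}$ is even, so
\begin{align*}
\Big|\int T_R(f,g)\,h_0\Big|&\lesssim R^{-1-\frac n2}\int_{I_R}\int|G_t(m)|\,|U_{t/2}h(m)|\,dm\,dt\\
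&\lesssim R^{-\frac{n+1}2}\int F(m)\Big(\int_{|t|\le R}|U_th(m)|^2dt\Big)^{1/2}dm .
\end{align*}
By H\"older's inequality and Lemma \ref{lem:mixednorm}, this is $\lessapprox R^{-\frac{n+1}2}R^{\frac n2}\|F\|_{s'}$. \hfill$\Box$

\begin{theorem}\label{thm:upper}
Let $n\ge2$, let $s$ be admissible, and put $\kappa=\frac12-\frac1s$. If $1\le p_1,p_2\le2$ and
$$
\delta>n\sigma-\min\Big\{\frac12,\ \frac\sigma{1+2\kappa},\ \frac{\alpha_1}{2\kappa},\ \frac{\alpha_2}{2\kappa}\Big\},
$$
then $S^\delta$ is bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^p(\R^n)$.
\end{theorem}

\noindent{\bf Proof.} Let $\theta/2$ denote the minimum in the statement. Then $0\le\theta\le1$, $\theta\kappa\le\alpha_i$ and $\theta(\frac12+\kappa)\le\alpha_1+\alpha_2$. So we can choose $\beta_1,\beta_2\in[\kappa,\frac12]$ with $\beta_1+\beta_2=\frac12+\kappa$ and $\theta\beta_i\le\alpha_i$.

Proposition \ref{prop:half} applies with $1/q_i=\frac12+\beta_i$. Since $U_t$ is unitary, we also have $\|T_R(f,g)\|_1\lesssim\|f\|_2\|g\|_2$. Bilinear interpolation with parameter $\theta$, followed by Bernstein's inequality, gives
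$$
\|T_R(f,g)\|_{L^1(Q)}\lessapprox R^{-\theta/2}\|f\|_{p_1}\|g\|_{p_2}.
$$
By Lemma \ref{lem:loc}, the norm of $T_R$ is $\lessapprox R^{n\sigma-\theta/2}$; note that $n\sigma-\theta/2\ge0$. Hence the $p$-th powers of the norms of the terms in Lemma \ref{lem:to}(i) are summable. \hfill$\Box$

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $1\le p_1,p_2\le2$.
\begin{itemize}
\item[(i)] If $\min\{\alpha_1,\alpha_2\}\ge\frac2{n+2}\max\{\alpha_1,\alpha_2\}$, then
$$
-\frac1{n+1}\le\delta_n(p_1,p_2)-\max\Big\{(n-1)\sigma,\ n\sigma-\frac12\Big\}\le\frac1{n+4}.
$$
\item[(ii)] If $\frac1p\ge\frac32+\kappa_n$, with $\kappa_n$ as in \eqref{kappa}, then $S^\delta$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$ if and only if $\delta>n\sigma-\frac12$.
\item[(iii)] If $\frac1p<\frac32-\frac1{2n}$, then $\delta_n(p_1,p_2)>n\sigma-\frac12$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} We have
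$$
\frac{n^2\sigma-1}{n+1}=(n-1)\sigma-\frac{1-\sigma}{n+1}.
$$
So the lower bound in (i) follows from Theorem \ref{thm:arith} and \eqref{kernel}. This quantity exceeds $n\sigma-\frac12$ exactly when $\sigma<\frac12-\frac1{2n}$, which gives (iii).

For the upper bound in (i), let $\kappa$ decrease to $\frac1{n+2}$ in Theorem \ref{thm:upper}. Under the hypothesis of (i), the minimum there tends to $\min\{\frac12,\frac{n+2}{n+4}\sigma\}$. This is at least $\min\{\frac12,\sigma\}-\frac1{n+4}$.

In (ii) we have $\sigma\ge\frac12+\kappa_n$, and hence $\alpha_1,\alpha_2\ge\kappa_n$. As $\kappa$ decreases to $\kappa_n$ the minimum tends to $\frac12$. The necessity is \eqref{kernel}. \hfill$\Box$

\begin{remark}
If the conjecture on Stein's square function holds in $\R^n$, then $\kappa_n$ may be replaced by $\frac1{2n}$. In that case only the strip $-\frac1{2n}\le\frac1p-\frac32<\frac1{2n}$ separates {\rm(ii)} from {\rm(iii)}.
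\end{remark}

\subsection{Study of the range $p_1\le2\le p_2$}
The region in the next theorem has nonempty interior when $n\ge5$. As $n\to\infty$, it fills the triangle of points $(\frac1{p_1},\frac1{p_2})$ with vertices $(\frac12,0)$, $(\frac34,0)$ and $(\frac12,\frac12)$.

\begin{theorem}\label{thm:mixed}
Let $n\ge4$, $1\le p_1\le2\le p_2\le\infty$ and $\frac1p\le\frac{n-2}n\big(\frac32-\frac1{p_1}\big)$. Then
$$
\delta_n(p_1,p_2)=n-\frac32-\frac{n-1}{p_1}-\frac n{p_2}.
$$
\end{theorem}

\noindent{\bf Proof.} Call the right side $\delta_0$. The hypotheses imply $\delta_0\ge1$. The endpoint Strichartz estimate of Keel and Tao \cite{KT} and formula \eqref{U} give
$$
\|V_tf\|_{L^2(\R;L^{2n/(n-2)})}\lesssim\|f\|_2,\qquad \|V_tf\|_{L^2(I_R;L^\infty)}\lesssim R^{\frac{1-n}2}\|f\|_1 .
$$
By interpolation,
$$
\|V_tf\|_{L^2(I_R;L^{s_1})}\lesssim R^{-(n-1)\alpha_1}\|f\|_{p_1},\qquad \frac1{s_1}=(1-2\alpha_1)\frac{n-2}{2n}.
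$$
We combine this with the Strichartz estimate for $g$. With $\frac1s=\frac{n-2}n(1-\alpha_1)$, H\"older's inequality gives
$$
\|T_R(f,g)\|_s\lesssim R^{-1-(n-1)\alpha_1}\|f\|_{p_1}\|g\|_2 .
$$
By hypothesis $s\le p$, so by Bernstein's inequality the same bound holds in $L^p$. Lemma \ref{lem:loc} now shows that the norm of $T_R$ is $O(R^{-1-(n-1)\alpha_1+n(\frac12-\frac1{p_2})})=O(R^{\delta_0})$. Thus $S^\delta$ is bounded for $\delta>\delta_0$.

For the converse, recall that the kernel of $S^\delta$ at a point of $\R^{2n}$ of large length $\rho$ equals
$$
c\,\rho^{-n-\delta-\frac12}\big(\cos(2\pi\rho-\theta_0)+O(1/\rho)\big),\qquad c\ne0 .
$$
Let $f$ be the characteristic function of the shell $R\le|y|\le R+\frac1{100}$. Let $g$ be that of the set
$$
\big\{R\le|z|\le2R:\ \cos\big(2\pi\sqrt{R^2+|z|^2}-\theta_0\big)\ge\tfrac12\big\},
$$
whose measure is comparable to $R^n$. If $|x|\le\frac1{100}$ and $f(y)g(z)\ne0$, then $|(x-y,x-z)|$ is within $\frac3{100}$ of $\sqrt{R^2+|z|^2}$, so the cosine in the kernel is at least $\frac14$. Hence $|S^\delta(f,g)(x)|\gtrsim R^{n-\frac32-\delta}$ for these $x$. Since $\|f\|_{p_1}\|g\|_{p_2}\lesssim R^{\frac{n-1}{p_1}+\frac n{p_2}}$, boundedness forces $\delta\ge\delta_0$. \hfill$\Box$

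\section{Bounds for the bilinear square function}

For $\delta>-1/2$, the square function introduced in \cite{CJSS} is, up to a constant factor,
\begin{equation}\label{G}
\G^\delta(f,g)=\Big(\int_0^\infty\Big|T\Big[\frac\lambda\tau\Big(1-\frac\lambda\tau\Big)_+^\delta\Big](f,g)\Big|^2\frac{d\tau}\tau\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:square}
Let $n\ge1$ and $1<p_1,p_2\le2$, and put
$$
\delta^*=\max\Big\{\frac{n^2\sigma-1}{n+1},\ \Big(n-\frac12\Big)\sigma-\frac14,\ n\sigma-\frac12\Big\}.
$$
Then $\G^\delta$ is bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^p(\R^n)$ if $\delta>\delta^*$, and it is unbounded if $-\frac12<\delta<\delta^*$.
\end{theorem}

Note that $\delta^*=n\sigma-1+b(\sigma)$, where
$$
b(\sigma)=\max\Big\{\frac n{n+1}(1-\sigma),\ \frac34-\frac\sigma2,\ \frac12\Big\}.
$$
The first term matters exactly when $n\ge4$ and $\sigma<\frac{n-3}{2(n-1)}$.

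\subsection{An estimate at a single scale}
We use the case $\alpha=n$ of \cite[Corollary 1.7]{DZ}, which after a harmless rescaling reads as follows. Let $X\subset\R^{n+1}$ be a union of lattice unit cubes within distance $O(R)$ of the origin. Suppose that every ball of radius $r\ge1$ contains at most $\gamma r^n$ of these cubes. Then
\begin{equation}\label{DZ}
\|V_tf(x)\|_{L^2(X)}\lessapprox\gamma^{\frac1{n+1}}R^{\frac n{2(n+1)}}\|f\|_2 .
\end{equation}

\begin{proposition}\label{prop:single}
Let $1\le q_1,q_2\le2$ and $\sigma_0=\frac1{q_1}+\frac1{q_2}-1$. For every cube $Q$ of side $R$,
$$
\|N_R(f,g)\|_{L^1(Q)}\lessapprox R^{b(\sigma_0)}\|f\|_{q_1}\|g\|_{q_2}.
$$
\end{proposition}

\noindent{\bf Proof.} We may assume that $Q=[0,R]^n$. For a lattice unit cube $c\subset Q$, consider the numbers $\sup_{c\times J}|V_tf(x)|$, where $J$ runs over the $2R$ unit intervals making up $I_R$. Arrange them in decreasing order as $f_c(1)\ge f_c(2)\ge\cdots$. Put
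$$
H(\ell)=\min\Big\{\frac R\ell,\ R^{\frac n{n+1}}\ell^{-\frac{n-1}{n+1}}\Big\}.
$$
We claim that for $1\le q\le2$ and $1\le\ell\le2R$,
\begin{equation}\label{levels}
\sum_cf_c(\ell)^2\lessapprox H(\ell)^{2-\frac2q}\|f\|_q^2 .
\end{equation}

Let $X$ be the union, over all $c$, of the $\ell$ cubes $c\times J$ that give the $\ell$ largest numbers. Then $|X|=\ell R^n$, and \eqref{DZ} applies with $\gamma\lesssim\ell$. For any function $u$, conservation of the $L^2$ norm and \eqref{DZ} give the first of the bounds
$$
\|V_tu\|_{L^2(X)}^2\lessapprox\ell H(\ell)\|u\|_2^2,\qquad \|V_tu\|_{L^2(X)}^2\lesssim\ell\,\|u\|_1^2 .
$$
The second follows from $\|V_tu\|_\infty\lesssim R^{-n/2}\|u\|_1$ for $t\in I_R$. The Riesz-Thorin theorem yields $\|V_tu\|_{L^2(X)}^2\lessapprox\ell H(\ell)^{2-2/q}\|u\|_q^2$. Every derivative of $V_tf(x)$ in $(x,t)$ has the form $V_tu(x)$ with $\|u\|_q\lesssim\|f\|_q$. So Sobolev's inequality on each cube of $X$ gives
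$$
\ell\sum_cf_c(\ell)^2\le\sum_{c\times J\subset X}\ \sup_{c\times J}|V_tf|^2\lessapprox\ell H(\ell)^{2-\frac2q}\|f\|_q^2 ,
$$
which is \eqref{levels}.

For $x\in c$, the rearrangement inequality gives
$$
N_R(f,g)(x)\le\Big(\sum_\ell f_c(\ell)^2g_c(\ell)^2\Big)^{1/2}\le\sum_{\ell\ \rm dyadic}\ell^{1/2}f_c(\ell)g_c(\ell).
$$
We sum over $c$, using the Cauchy-Schwarz inequality and \eqref{levels}, to get
$$
\|N_R(f,g)\|_{L^1(Q)}\lessapprox\max_{1\le\ell\le2R}\ell^{1/2}H(\ell)^{1-\sigma_0}\,\|f\|_{q_1}\|g\|_{q_2}.
$$
The expression being maximized is a constant times a power of $\ell$ on each side of $\ell=R^{1/2}$. At $\ell=1,R^{1/2},R$ we have $H(\ell)=R^{\frac n{n+1}},R^{1/2},1$. These values give the three terms in $b(\sigma_0)$. \hfill$\Box$

\subsection{Summation over the scales}
Let $\EE_j$ denote averaging over the dyadic cubes of side $2^{-j}R$. We need a known martingale inequality (cf.\ \cite{Bu}).

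\begin{lemma}\label{lem:concave}
If $F_j\ge0$ and $0<r\le1$, then $\|\sum_jF_j\|_r\le r^{-1}\|\sum_j\EE_jF_j\|_r$.
\end{lemma}

\noindent{\bf Proof.} We may assume that the sums are finite. Put $A_j=\sum_{i\le j}\EE_iF_i$ and $A=\sup_jA_j$. The function $A_j$ is constant on the cubes defining $\EE_j$, and $F_j$ vanishes almost everywhere on $\{A_j=0\}$. Hence
$$
\int\sum_jF_jA^{r-1}\le\sum_j\int F_jA_j^{r-1}=\int\sum_j(A_j-A_{j-1})A_j^{r-1}\le\frac1r\int A^r .
$$
H\"older's inequality gives $\int(\sum_jF_j)^r\le(\int\sum_jF_jA^{r-1})^r(\int A^r)^{1-r}$, and the lemma follows. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm:square}.}
{\it Sufficiency.} Let $P_j$ and $L_j$ have the symbols $\varrho(2^{-j}\xi)$ and $4^{-j}|\xi|^2\varrho(2^{-j}\xi)$, and let $\Delta_j=P_j-P_{j-1}$. Define $N^j_R$ like $N_R$, with $V^j_t=U_{4^{-j}t}P_j$ in place of $V_t$. For $4^j\le\tau\le4^{j+1}$,
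$$
T\Big[\frac\lambda\tau\Big(1-\frac\lambda\tau\Big)_+^\delta\Big](f,g)=\frac{4^j}\tau\big(S^\delta_\tau(L_jf,g)+S^\delta_\tau(f,L_jg)\big).
$$
By Lemma \ref{lem:to}(ii) and scaling, $\G^\delta(f,g)$ is at most a multiple of
$$
\sum_RR^{-\delta-1}\Big(\sum_jN^j_R(L_jf,g)^2\Big)^{1/2}
$$
plus the symmetric expression.

Fix $1<q_i<p_i$, let $\sigma_0=\frac1{q_1}+\frac1{q_2}-1$, and put $E=n\sigma_0+b(\sigma_0)$. As $q_i\to p_i$ we have $E\to\delta^*+1$. So it suffices to prove
\begin{equation}\label{goal}
\Big\|\Big(\sum_jN^j_R(L_jf,g)^2\Big)^{1/2}\Big\|_p\lessapprox R^E\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
Let $K$ be the least integer with $4^K\ge R$. Since $P_jP_{j+1}=P_j$, we may replace $g$ in the $j$-th term by
$$
P_{j+1}g=P_{j-K}g+\sum_{k=-1}^{K-1}\Delta_{j-k}g .
$$

Proposition \ref{prop:single}, \eqref{tails} and scaling give the pointwise bound
$$
\EE_jN^j_R(u_1,u_2)\lessapprox R^E\,\M_{q_1}u_1\,\M_{q_2}u_2 .
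$$
For each $k$, Lemma \ref{lem:concave} with $r=p$ therefore yields
$$
\Big\|\sum_jN^j_R(L_jf,\Delta_{j-k}g)\Big\|_p\lessapprox R^E\Big\|\Big(\sum_j(\M_{q_1}L_jf)^2\Big)^{\frac12}\Big\|_{p_1}\Big\|\Big(\sum_j(\M_{q_2}\Delta_jg)^2\Big)^{\frac12}\Big\|_{p_2}.
$$
Since $q_i<p_i\le2$, the Fefferman-Stein and Littlewood-Paley inequalities bound this by $R^E\|f\|_{p_1}\|g\|_{p_2}$. There are $O(\log R)$ values of $k$.

It remains to treat $P_{j-K}g$. For $|t|\le2R$, the symbol of $V^j_tP_{j-K}$ is a normalized bump at scale $2^{j-K}$, so $|V^j_tP_{j-K}g|\lesssim\M g$. Thus
$$
N^j_R(L_jf,P_{j-K}g)^2\lesssim(\M g)^2F_j,\qquad F_j=\int_{I_R}|V^j_tL_jf|^2dt .
$$
Conservation of the $L^2$ norm, Bernstein's inequality and \eqref{tails} give
$$
\EE_jF_j\lesssim R^{1+2n(\frac1{q_1}-\frac12)}(\M_{q_1}L_jf)^2\le R^{2E}(\M_{q_1}L_jf)^2 .
$$
Lemma \ref{lem:concave} with $r=p_1/2$ shows, as before, that $\|(\sum_jF_j)^{1/2}\|_{p_1}\lesssim R^E\|f\|_{p_1}$. H\"older's inequality completes the proof of \eqref{goal}.

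\smallskip
{\it Necessity.} If $\widehat f$ is supported in $\Sigma$, then $\G^\delta(f,f)\gtrsim\|Y_\tau\|_{L^2(1,2)}$, with $Y_\tau$ as in Lemma \ref{lem:from} and $j=1$. We test on three functions.

First let $n\ge3$ and let $f$ be the function in Proposition \ref{prop:example}. By \eqref{from1}, $\G^\delta(f,f)\gtrsim R^{-\delta-1-n}H^2$ on $X$. Boundedness forces $R^{-\delta-1+n\sigma}H^2\lesssim H^{1+\sigma}$, that is, $\delta\ge\frac{n^2\sigma-1}{n+1}$. For $n\le2$ this term of $\delta^*$ is dominated by the second one.

Next let $f=f_1\otimes\psi$, with $f=f_1$ if $n=1$. This is the wave packet example of Dahlberg and Kenig \cite{DK}, used by Tao \cite{Tao} for the maximal Bochner-Riesz operator. By \eqref{packet} and \eqref{far}, for each $x\in\Omega$ we have $|U_tf(x)|\gtrsim R^{-\frac{n-1}2}$ on a time interval of length $R^{1/2}$. So \eqref{from2} gives $\G^\delta(f,f)\gtrsim R^{\frac14-\delta-n}$ on $\Omega$. Since $\|f\|_{p_1}\|f\|_{p_2}\lesssim R^{\frac{1+\sigma}2}$, we get $\delta\ge(n-\frac12)\sigma-\frac14$.

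Finally fix $f$ with $\widehat f$ supported in $\Sigma$ and equal to $1$ near $\xi_0=(v,0,\dots,0)$. As in \eqref{far}, $|U_tf(x)|\gtrsim R^{-n/2}$ when $R\le t\le2R$ and $x/t$ is near $\xi_0$. So \eqref{from2} gives $\G^\delta(f,f)\gtrsim R^{-\delta-n-\frac12}$ on a set of measure $\gtrsim R^n$. This forces $\delta\ge n\sigma-\frac12$. \hfill$\Box$

\begin{remark}
For $n\ge3$, Theorem \ref{thm:square} says that $\G^\delta$ maps $L^2\times L^2$ to $L^1$ when $\delta>-\frac1{n+1}$. By \eqref{from1}, this implies
$$
\Big\|\sup_{|t|\le R}|U_tf|\Big\|_2\lessapprox R^{\frac n{2(n+1)}}\|f\|_2
$$
whenever $\widehat f$ is supported in $\Sigma$. This is the estimate that solves Carleson's problem in \cite{DZ}, so an input of the depth of \eqref{DZ} cannot be avoided.
\end{remark}

\section{Concluding remarks}

Theorem \ref{thm:main} does not give the exact value of $\delta_n(p_1,p_2)$ when $p_1,p_2\le2$ and $1<\frac1p<\frac32+\kappa_n$. Theorem \ref{thm:square} suggests that, in high dimensions and near the diagonal, the arithmetic bound of Theorem \ref{thm:arith} is sharp for most $\sigma<\frac12-\frac1{2n}$. To prove this along the present lines, one would have to show that for sparse data a single radius $\tau$ is no worse than an average over $\tau$, and we have not been able to do so. The part of the range $p_1<2<p_2$ outside Theorem \ref{thm:mixed} is not settled here either.

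\end{document}
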